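\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\TAC}{\mathsf{TAC}}
\newcommand{\SHER}{\mathsf{SHER}}
\newcommand{\BS}{\mathsf{B}\Sigma^0_2}
\newcommand{\TCAC}{\textup{\textsf{CAC for trees}}}
\newcommand{\CECAC}{\textup{\textsf{CAC for c.e.\ trees}}}
\newcommand{\BCAC}{\textup{\textsf{CAC for c.e.\ binary trees}}}
\newcommand{\uh}{{\upharpoonright}}

\title{A short proof of the robustness of CAC for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The principle $\TCAC$ says that an infinite tree of strings contains an infinite path or an infinite antichain. Cervelle, Gaudelier and Patey showed that it is equivalent to its versions for c.e.\ trees and c.e.\ binary trees, to $\TAC+\BS$, and to $\SHER$, both over $\RCA$ and under computable reduction. We give a simpler proof. The stage-by-stage construction at the heart of their argument is replaced by a two-line recursion, which cuts a set of strings in two whenever it is not a chain. The same recursion handles $\SHER$.
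\end{abstract}

\maketitle

\section{Introduction}

This paper is about the strength of the chain-antichain principle when the partial order is a tree. Strength is measured in two ways. The first is provability over $\RCA$, the base theory of reverse mathematics (see Simpson~\cite{simpson}). The second is computable reduction: $\mathsf P\leqslant_c\mathsf Q$ means that each instance $I$ of $\mathsf P$ computes an instance of $\mathsf Q$, every solution of which computes, together with $I$, a solution of $I$.

\subsection{Chains and antichains in trees}

\begin{definition}[$\TCAC$]
If $T\subseteq\NN^{<\NN}$ is an infinite tree, then $T$ contains an infinite path or an infinite antichain.
\end{definition}

The study of this principle goes back to Binns, Kjos-Hanssen, Lerman, Schmerl and Solomon~\cite{binns}. Two related statements came from other directions. Conidis~\cite{conidis} isolated the tree antichain theorem $\TAC$ in his work on Noetherian rings, and Dorais, Dzhafarov, Hirst, Mileti and Shafer~\cite{dorais} defined $\SHER$, Ramsey's theorem for semi-hereditary colorings. Cervelle, Gaudelier and Patey~\cite[Theorem 2.5 and Section 6]{cgp} proved that $\TCAC$, its c.e.\ variants, $\TAC+\BS$ and $\SHER$ are all equivalent. We reprove these equivalences in full.

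\subsection{The earlier proof and the new one}

The difficult step is to solve an arbitrary c.e.\ tree $T$ using $\TAC$, which applies only to completely branching binary trees. To our knowledge, the only proof in print is \cite[Proposition 2.8]{cgp}. It first treats separately the trees with an infinitely branching node and the trees with finitely many split nodes. For the other trees, it builds in stages a completely branching tree $S$, a map from $S$ to $T$, and a family of subsets of $T$ that changes over time. At each stage one of these subsets is divided into two cones and a remainder, and two nodes are grafted on a suitable leaf of $S$. One must then show that the construction never stalls, that the subsets stay mutually incomparable, and that the map preserves incomparability.

We keep from \cite{cgp} the plan of indexing incomparable subsets of $T$ by a completely branching tree, and make two changes. First, we cut a set into \emph{one} cone and everything incomparable with that cone. What is left over is a chain, so no set needs to be cut twice. The sets are then nested exactly as their indices are, and the stages, the grafting and the invariants disappear. Second, we allow the recursion to die out. When it does, it has produced a partition into finitely many chains, so the preliminary cases disappear as well.

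Recursive cutting along cliques is a familiar device in finite graph theory (see Tarjan~\cite{tarjan}), and our recursion can be seen as an infinite version of it. The other implications between the tree principles were already short in \cite{cgp}. We include them, with credit, to make the proof complete.

\subsection{Notation}

We write $\varepsilon$ for the empty string, $x\cdot y$ for concatenation, $x\uh n$ for the prefix of length $n$, $x\preccurlyeq y$ when $x$ is a prefix of $y$, and $x\perp y$ when neither string is a prefix of the other. A \textbf{tree} is a set of strings closed under prefixes. A \textbf{chain} is a set with no two incomparable elements, and an \textbf{antichain} is a set of pairwise incomparable elements. Strings are identified with their codes, chosen so that a proper prefix has a smaller code. ``Infinite'' means unbounded. A c.e.\ set is given by an enumeration; in $\RCA$ this amounts to a $\Sigma^0_1$ definition with set parameters.

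Apart from finite combinatorics, we use three standard facts, all provable in $\RCA$.
\begin{itemize}
\item[(F1)] An infinite c.e.\ set has an infinite subset computable from its enumeration, and a bounded c.e.\ set exists as a finite set \cite[Section II.3]{simpson}.
\item[(F2)] An infinite chain in a tree computes an infinite path, namely the union of its elements.
\item[(F3)] $\BS$ is equivalent to the infinite pigeonhole principle: for all $k$, every $f:\NN\to k$ takes some value infinitely often (Hirst~\cite[Theorem 6.4]{hirst}).
\end{itemize}
By (F1) and (F2), to solve a tree it is enough to enumerate an infinite chain or an infinite antichain in it. Every instance of the pigeonhole principle computes one of its own solutions. So, as in \cite{cgp}, $\BS$ contributes nothing under computable reduction, and there $\TAC+\BS$ is just the problem $\TAC$.

\subsection{Organization of the paper}

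Section~\ref{sec:equiv} proves the equivalence of the tree principles. Section~\ref{sec:sher} adds $\SHER$ to the list, and Section~\ref{sec:conclusion} summarizes the implications.

\section{Equivalent definitions}\label{sec:equiv}

\begin{definition}
$\CECAC$ is the statement $\TCAC$ with $T$ allowed to be c.e. Its restriction to subtrees of $2^{<\NN}$ is $\BCAC$.
\end{definition}

\begin{definition}[$\TAC$]
A tree $S\subseteq 2^{<\NN}$ is \textbf{completely branching} if $\sigma\cdot0\in S\iff\sigma\cdot1\in S$ for all $\sigma$. The statement $\TAC$ says that every infinite, completely branching c.e.\ tree contains an infinite antichain.
\end{definition}

\begin{theorem}[Cervelle, Gaudelier and Patey~\cite{cgp}]\label{thm:main}
Over $\RCA$, and also under computable reduction, these four statements are equivalent:
\begin{enumerate}
\item $\TCAC$;
\item $\CECAC$;
\item $\BCAC$;
\item $\TAC+\BS$.
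\end{enumerate}
\end{theorem}

\begin{proof}
Statements (1) and (3) are special cases of (2). Propositions~\ref{prop:binary}, \ref{prop:cut} and~\ref{prop:stamps} give $(3)\Rightarrow(4)$, $(4)\Rightarrow(2)$ and $(1)\Rightarrow(2)$, respectively.
\end{proof}

The first proposition follows \cite[Propositions 2.6 and 2.7]{cgp}, with a slightly simpler tree for the pigeonhole principle.

\begin{proposition}\label{prop:binary}
$\RCA\vdash\BCAC\implies\TAC+\BS$, and $\TAC\leqslant_c\BCAC$.
\end{proposition}

\begin{proof}
Apply $\BCAC$ to an instance $S$ of $\TAC$. An infinite antichain is already a solution. If we get an infinite path $P$, then the strings $(P\uh n)\cdot(1-P(n))$ lie in $S$ and are pairwise incomparable.

For $\BS$ we use (F3). Given $f:\NN\to k$, the prefixes of the strings $0^{f(n)}\cdot1^{n+1}$, for $n\in\NN$, form an infinite c.e.\ binary tree. Each node lies on one of the $k$ sequences $0^i\cdot1^\infty$ with $i<k$, so antichains have at most $k$ elements. Hence there is an infinite path, which must be one of these sequences. If it is $0^i\cdot1^\infty$, then $f(n)=i$ for arbitrarily large $n$.
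\end{proof}

We come to the main step.

\begin{proposition}\label{prop:cut}
$\RCA\vdash\TAC+\BS\implies\CECAC$, and $\CECAC\leqslant_c\TAC$.
\end{proposition}

\begin{proof}
Let $T$ be an infinite c.e.\ tree, and let $X\subseteq T$ be an infinite set given by (F1).

\smallskip
\textbf{Construction.}
We define sets $X_\sigma$, for some binary strings $\sigma$, starting from $X_\varepsilon:=X$. If $X_\sigma$ is defined and is not a chain, take the least pair $(a,b)$ of incomparable elements of $X_\sigma$ and put
\[
X_{\sigma\cdot0}:=\{x\in X_\sigma\mid b\preccurlyeq x\},
\qquad
X_{\sigma\cdot1}:=\{x\in X_\sigma\mid b\perp x\}.
\]
Let $S:=\{\sigma\mid X_\sigma\text{ is defined}\}$. This is a completely branching tree.

A string $\sigma$ belongs to $S$ exactly when there is a list of the $|\sigma|$ pairs chosen along $\sigma$. Such a list is unique, its correctness is decidable from $X$ by bounded search, and it tells us how to decide $X_\sigma$ from $X$. So, provably in $\RCA$, the tree $S$ is c.e.\ and $X_\sigma$ is $X$-computable uniformly in $\sigma\in S$.

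The sets $X_\sigma$, for $\sigma\in S$, have three properties.
\begin{itemize}
\item[(a)] \emph{$X_\sigma$ is nonempty.} Indeed, each cut puts $b$ on one side and $a$ on the other.
\item[(b)] \emph{If $\sigma\perp\tau$, $x\in X_\sigma$ and $y\in X_\tau$, then $x\perp y$.} The sets decrease along branches, so it suffices to consider the two sides of one cut. A string incomparable with $b$ is incomparable with every extension of $b$.
\item[(c)] \emph{The elements of $X_\sigma$ that lie in no $X_{\sigma\cdot j}$ form a chain.} Either $X_\sigma$ is itself a chain, or these elements are prefixes of $b$.
\end{itemize}

\textbf{Verification.}
If $S$ is infinite, $\TAC$ gives an infinite antichain $A\subseteq S$. By (a) and (b), the elements $\min X_\sigma$, for $\sigma\in A$, exist and are pairwise incomparable. They enumerate an infinite antichain in $X$.

If $S$ is bounded, it is a finite set by (F1). Color each $x\in X$ by the longest $\sigma\in S$ such that $x\in X_\sigma$, which is unique by (b). Each color class is a chain by (c), and one of them is infinite by (F3).

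For the computable reduction, submit $S$ to $\TAC$ in the first case. In the second case the chain is $X$-computable, so any computable instance of $\TAC$ will do.
\end{proof}

The last implication is the time-stamp argument of \cite[Proposition 2.9]{cgp}.

\begin{proposition}\label{prop:stamps}
$\RCA\vdash\TCAC\implies\CECAC$, and $\CECAC\leqslant_c\TCAC$.
\end{proposition}

\begin{proof}
Let $T$ be an infinite c.e.\ tree, and let $t(x)$ be the first stage at which $x$ is enumerated in $T$. For $x\in T$, define a string $x^*$ of the same length by $x^*(j):=\langle x(j),t(x\uh(j+1))\rangle$. The tree $T^*:=\{x^*\mid x\in T\}$ is decidable from the enumeration, because a candidate string displays the stages that need checking. Erasing the stages is an order isomorphism from $T^*$ onto $T$. So $T^*$ is infinite, and any infinite path or antichain of $T^*$ yields one of $T$.
\end{proof}

\section{$\SHER$}\label{sec:sher}

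\begin{definition}[$\SHER$, \cite{dorais}]
A coloring $f:[\NN]^2\to2$ is \textbf{semi-hereditary} for the color $i$ if, whenever $x<y<z$ and $f(x,z)=f(y,z)=i$, also $f(x,y)=i$. The statement $\SHER$ says that a coloring which is semi-hereditary for some color has an infinite homogeneous set.
\end{definition}

\begin{theorem}[Cervelle, Gaudelier and Patey~\cite{cgp}]
Over $\RCA$, and also under computable reduction, $\SHER$ is equivalent to the statements of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:main} with Propositions~\ref{prop:fromsher} and~\ref{prop:tosher}.
\end{proof}

The easy direction is proved as in \cite[Proposition 6.3]{cgp}.

\begin{proposition}\label{prop:fromsher}
$\RCA\vdash\SHER\implies\CECAC$, and $\CECAC\leqslant_c\SHER$.
\end{proposition}

\begin{proof}
By (F1), list infinitely many nodes $x_0,x_1,\ldots$ of the given tree in increasing order of their codes. For $m<n$, set $f(m,n):=1$ if $x_m$ and $x_n$ are comparable, which means that $x_m\preccurlyeq x_n$, and set $f(m,n):=0$ otherwise. Two prefixes of one string are comparable, so $f$ is semi-hereditary for the color $1$. An infinite homogeneous set indexes a chain or an antichain.
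\end{proof}

For the converse, \cite{cgp} associates a tree with the coloring, and then needs a further lemma, due to Dorais, to extract a homogeneous set from a path. We avoid this second step by cutting the coloring directly.

Fix $f$ semi-hereditary for the color $i$, and call two distinct integers \textbf{neighbors} if their pair has color $i$. Semi-heredity says that the smaller neighbors of any integer form a clique. For $b\in\NN$, let $K_b$ be the clique of smaller neighbors of $b$. Define $C_b$ by recursion on $z$:
\[
z\in C_b\iff z=b\text{ or $z$ has a smaller neighbor in }C_b.
\]
Both sets are $f$-computable uniformly in $b$, and $\min C_b=b$. The set $C_b$ corresponds to a cone of the tree used in \cite[Proposition 6.6]{cgp}. The next lemma is a form of the classical fact that graphs with a perfect elimination ordering are separated by cliques (Dirac~\cite{dirac}, Fulkerson and Gross~\cite{fg}).

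\begin{lemma}[$\RCA$]\label{lem:sep}
If $x\notin C_b$ has a neighbor in $C_b$, then $x\in K_b$.
\end{lemma}

\begin{proof}
Let $z$ be the least neighbor of $x$ in $C_b$. Then $x<z$, since otherwise $x\in C_b$. If $z\neq b$, then $z$ has a smaller neighbor $y\in C_b$. By semi-heredity $x$ and $y$ are neighbors, against the minimality of $z$. So $z=b$ and $x\in K_b$.
\end{proof}

\begin{proposition}\label{prop:tosher}
$\RCA\vdash\TAC+\BS\implies\SHER$, and $\SHER\leqslant_c\TAC$.
\end{proposition}

\begin{proof}
For integers, let $x\perp y$ mean that $x$ and $y$ are distinct and are not neighbors. Chains and antichains for this relation are the homogeneous sets of color $i$ and $1-i$, respectively. Put $X_\varepsilon:=\NN$. If $X_\sigma$ is defined and is not a chain, take the least pair $(a,b)$ in $X_\sigma$ with $a<b$ and $a\perp b$, and put
\[
X_{\sigma\cdot0}:=X_\sigma\cap C_b,
\qquad
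X_{\sigma\cdot1}:=X_\sigma\setminus(C_b\cup K_b).
\]
As in Proposition~\ref{prop:cut}, the indices of the defined sets form a completely branching tree $S$ which is c.e.\ in $f$, and $X_\sigma$ is $f$-computable uniformly in $\sigma\in S$. Property (a) holds because $b\in X_{\sigma\cdot0}$ and $a\in X_{\sigma\cdot1}$. Property (b) follows from Lemma~\ref{lem:sep}, and (c) holds because $K_b$ is a clique. The verification in Proposition~\ref{prop:cut} uses only these facts, so it yields an infinite chain or antichain, and it also gives the computable reduction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Writing (1)--(4) for the statements of Theorem~\ref{thm:main}, we have shown
\[
(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(2)
\qquad\text{and}\qquad
(4)\Rightarrow\SHER\Rightarrow(2),
\]
over $\RCA$ and under computable reduction.

The proof also locates the use of $\BS$, which serves only to pick an infinite color class in Proposition~\ref{prop:cut}. Without that step, the argument shows in $\RCA+\TAC$ that every infinite set of strings contains an infinite antichain or can be partitioned into finitely many chains.

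\end{document}
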